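# Longest chains and proper time in causal sets: the constant of proportionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interval of $d$-dimensional Minkowski space containing $N$ randomly sprinkled events has a longest chain of about $m_dN^{1/d}$ elements. For $d\ge3$ the best available bounds on $m_d$ date from 1991. I show that the upper bound $U_d=2^{1-1/d}e\,(d!)^{1/d}/d$ is nearly exact in high dimension, and I find its leading correction:
$$m_d=U_d\left[1-\frac{2\pi^2+o(1)}{(d\log d)^2}\right].$$
A separate argument improves the lower bound for every $d\ge3$ and gives $m_d>2$ for all $d\ge4$. The same methods apply to the Bollobás–Winkler constant for random points in a cube.

## I. Introduction

A causal set is a locally finite partial order, so any clock it contains must be built from order and number. Myrheim [1] proposed that the proper time between two related events be measured by the longest chain joining them. In his introduction to the subject, Reid [2] takes this as the first example of extracting geometry from a causal set, and he notes that the precise relation between the two quantities is unknown.

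For causal sets sprinkled into flat spacetime, the two quantities are asymptotically proportional. This is a theorem of Bollobás and Brightwell [3], applied to causal sets by Brightwell and Gregory [4]. The constant of proportionality, however, is known only in two dimensions. The survey of Brightwell and Luczak [5] records the bounds of Ref. [3] as the best known and asks for better ones. I know of no later improvement.

This paper supplies such bounds. Section II states the results, and section III collects the tools. The constant in high dimension is found in section IV, and a bound valid in every dimension is derived in section V. Section VI works out the consequences for $d=4$, for $d>4$, and for the cube.

## II. The problem of proper time

### A. What is the chain constant?

Write an event of $d$-dimensional Minkowski space as $x=(t(x),\mathbf x)$, and put $x\prec y$ when $t(y)-t(x)>|\mathbf y-\mathbf x|$. A *sprinkling* is a Poisson process $\Pi$ of constant density. A *chain* is a totally ordered set of events.

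Let $L$ be the size of the longest chain of $\Pi$ in a causal interval that holds $N$ events on average. Then $L/N^{1/d}$ converges in probability to a constant $m_d$ as $N\to\infty$ [3, 4]. Since $N^{1/d}$ is a known multiple of the proper time across the interval, $m_d$ is the conversion factor between chain length and proper time.

### B. What is already known?

In two dimensions the problem is that of the longest increasing subsequence, and $m_2=2$. In general [3],
$$\frac{2^{1-1/d}}{\Gamma(1+1/d)}\le m_d\le U_d:=\frac{2^{1-1/d}e\,(d!)^{1/d}}{d}.\tag{1}$$
The lower bound comes from the greedy chain, which always steps to the earliest available event. The upper bound comes from the expected number of chains. For $d=4$ they give $1.8554<m_4<2.5297$.

The gap in Eq. (1) is of order $(\log d)/d$, and it contains the value 2 for every $d$. These bounds therefore do not decide whether $m_d$ depends on dimension at all, although simulations by Rideout and Wallden [6] indicate that $m_3\approx2.3$.

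For the coordinatewise order on a cube, the corresponding constant $c_d$ was studied by Bollobás and Winkler [7]. They proved $e-O((\log d)/d)\le c_d<e$. Pittel [8] recently gave an explicit upper bound, which lies below $e$ by an amount exponentially small in $d$.

### C. What is shown here?

> **Theorem 1.** *As $d\to\infty$,*
> $$m_d=U_d\left[1-\frac{2\pi^2+o(1)}{(d\log d)^2}\right],\qquad c_d=e\left[1-\frac{2\pi^2+o(1)}{(d\log d)^2}\right].$$

> **Theorem 2.** *For $R,s>0$ let*
> $$z_d(R,s)=\int_0^{\min(R,s)}d\,v^{d-1}e^{-2v^d}\left[(R+s-v)^d-R^d-s^d+v^d\right]dv,\tag{2}$$
> *and let*
> $$I_d=\int_0^\infty\!\!\int_0^\infty d\,R^{d-1}e^{-R^d-s^d-z_d(R,s)}\,dR\,ds.\tag{3}$$
> *Then $m_d\ge2^{1-1/d}/I_d$ for every $d\ge2$. For every $d\ge4$ this implies $m_d>2\,(1.015)^{1/d}$. In particular, $m_4>2.007$.*

The bracket in Eq. (2) equals
$$d(d-1)\int_0^{R-v}\!\!\int_0^{s-v}(v+u+u')^{d-2}\,du\,du'.$$
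Hence $z_d$ is positive and increasing in both arguments. Dropping $z_d$ from Eq. (3) leaves $\Gamma(1+1/d)$, so Theorem 2 strictly improves the lower bound in Eq. (1) in every dimension.

## III. Chains and random walks

Throughout, $C$ denotes a constant independent of $d$, whose value may change from line to line.

### A. The speed of the longest chain

Normalize spatial volume $\sigma$ so that a ball of radius $r$ has measure $r^{d-1}/(d-1)!$, and put $\nu=dt\times\sigma$. A future cone cut off at height $T$ then has measure $T^d/d!$. An interval of proper time $\tau$ has measure $2(\tau/2)^d/d!$.

Let $\Pi$ have intensity $\rho\nu$. Let $\ell(T)$ be the largest $n$ for which $\Pi$ contains a chain $0\prec x_1\prec\dots\prec x_n$ with $t(x_n)\le T$. Then, in probability and in mean,
$$\frac{\ell(T)}T\longrightarrow V_\rho:=\frac{m_d}{U_d}\,\frac{e\rho^{1/d}}{d}.\tag{4}$$

The interval from $0$ to $(T,\mathbf 0)$ gives the lower bound in Eq. (4). For the upper bound, take a finite $\epsilon$-net $\{\mathbf z_i\}$ of the unit ball. Every chain counted by $\ell(T)$ lies in an interval from $0$ to some $((1+\epsilon)T,T\mathbf z_i)$, and each such interval has proper time at most $(1+\epsilon)T$. Uniform integrability follows from $P(\ell(T)\ge n)\le\rho^nT^{nd}/(nd)!$.

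### B. The free walk

Let $f(x)=e^{-t(x)}$ for $x\succ0$, and $f=0$ elsewhere. This is a probability density with respect to $\nu$. I call the random walk $X_0=0,X_1,X_2,\dots$ with this step density the *free walk*. It has three properties that will be needed.

- **(W1)** The duration $t$ of a step is a sum of $d$ independent unit exponentials. Given $t$, the spatial step is uniform on a set of $\sigma$-measure $t^{d-1}/(d-1)!$.
- **(W2)** The spatial step has mean zero, and $E|\mathbf X_1|^m\le(Cd)^m\,m!$ for even $m$.
- **(W3)** For positive integers $(j,k)\ne(1,1)$, the convolution powers of $f$ obey $\int f^{*j}f^{*k}\,d\nu\le9d\,(\sqrt{27}/16)^d$.

Property (W1) is immediate, and (W2) follows from $|\mathbf X_1|\le t$.

For (W3) with $j=1$, the integral is $2^{-dk}\le4^{-d}$. For $j,k\ge2$, the Cauchy–Schwarz and Young inequalities bound it by $\int(f*f)^2d\nu$. Now $(f*f)(x)$ is $e^{-t(x)}$ times the measure of the interval from $0$ to $x$, so
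$$\int(f*f)^2d\nu=\frac4{32^d}\,\frac{(3d-1)!}{(d-1)!\,d!\,d!}\,(d-1)\int_0^1r^{d-2}(1-r^2)^d\,dr.$$
The multinomial coefficient is at most $3^{3d-1}$, and $r(1-r^2)\le2/\sqrt{27}$. This gives (W3).

### C. Three published tools

The first is Mecke's formula [9]. The expected sum of $F(x_1,\dots,x_n;\Pi)$ over tuples of distinct events of $\Pi$ equals the integral of $EF(x_1,\dots,x_n;\Pi\cup\{x_1,\dots,x_n\})$ against $(\rho\nu)^n$.

The second is due to Boucheron, Lugosi and Massart [10]. Let $Y\ge0$ be a function of finitely many independent variables. Suppose there are functions $Y_i$, not depending on the $i$th variable, with $0\le Y-Y_i\le1$ and $\sum_i(Y-Y_i)\le Y$. Then $\log Ee^{\theta Y}\le(e^\theta-1)EY$.

The longest chain satisfies these conditions: deleting an event shortens it by at most one, and only if that event lies on every longest chain. Passing from a binomial sample to its Poisson limit gives
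$$P(\ell(T)\ge n)\le\exp\left[(e^\theta-1)E\ell(T)-\theta n\right]\qquad(\theta>0).\tag{5}$$

The third is due to Bobkov and Chistyakov [11]. If independent random vectors in $\mathbb R^{d-1}$ have densities bounded by $M_i$, the maximum $M$ of the density of their sum satisfies
$$M^{-2/(d-1)}\ge e^{-1}\sum_iM_i^{-2/(d-1)}.\tag{6}$$

## IV. The constant in high dimension

### A. Where does the correction come from?

This subsection is motivation only. If every event had its own independent future, the chains would form a branching random walk, whose speed corresponds to $U_d$. Brunet and Derrida [12] found that limiting such a population to $e^h$ members slows it by an amount proportional to $h^{-2}$. In the present units the relative loss is $\pi^2/2h^2$. Results of this type were proved by Bérard and Gouéré [13] for walks with selection, and by Mallein and Ramassamy [14] for longest paths in transitive percolation.

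In a sprinkling, the population is limited by the available space. The relevant fluctuations last $k\sim h^2/d$ steps, during which a chain can reach about $k^{d/2}$ events. Setting $e^h=k^{d/2}$ gives $h\sim\frac12d\log d$, and hence the correction in Theorem 1. The next two subsections prove the two inequalities.

### B. The upper bound

Fix $\eta>0$ and $0<\gamma<\pi^2/2$, and put $h=\frac12(1+\eta)\,d\log d$. I will show that, for all large $d$,
$$U_d/m_d\ge1+\gamma/h^2.\tag{7}$$

Take $\rho=e^{-d}$, so that $1/V_\rho=d\,U_d/m_d$. For a chain from the origin, or for the free walk, define the *lead* $S_i=di-t(x_i)$. For any property $\mathcal E$ of $n$-element chains, Mecke's formula gives
$$E\,\#\{\text{chains with }\mathcal E\}=E\left[e^{-S_n};\mathcal E\right],\tag{8}$$
where the right side refers to the free walk.

Let $k=\lfloor Kh^2/d\rfloor$, where $K$ is a constant chosen below. Take $n=kJ$ and divide each chain into $J$ blocks of $k$ steps. Call the chain *fast* if $S_n\ge-\gamma KJ$. If Eq. (7) fails for some $d$, then by Eq. (4) a fast chain exists with probability tending to one as $J\to\infty$.

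A *burst* is a chain of at most $k$ steps along which the lead rises by more than $h$. I show that a fast chain needs more bursts than the sprinkling can supply.

#### 1. Fast chains contain many bursts

Choose $0<b<\frac12$ so that $\alpha=\pi/(1+2b)$ satisfies $\alpha^2/2>\gamma$. Set $\theta=\alpha\cot\alpha b>0$. Let $B_u$ be standard Brownian motion, $\underline B_u$ its running minimum, and $Y_u=B_u-\underline B_u$. By Itô's formula,
$$\sin\big(\alpha(Y_u+b)\big)\,e^{\theta\underline B_u+\alpha^2u/2}$$
is a martingale, because the choice of $\theta$ cancels the boundary term at $Y=0$.

The sine is at least $\sin\alpha b$ while $0\le Y\le1$. Stop the martingale when $Y$ first exceeds 1, and note that $B_K\le\underline B_K+1$ if this has not happened by time $K$. This gives
$$E\Big[e^{\theta B_K};\ \max_{u\le K}Y_u\le1\Big]\le e^{\theta-\alpha^2K/2}.$$
Fix $K$ so that the right side is below $e^{-\gamma K-3}$. Then fix $\Lambda>0$ so that $e^{-\Lambda}Ee^{\theta B_K}$ is also below $e^{-\gamma K-3}$.

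As $d\to\infty$ we have $k\to\infty$ and $dk/h^2\to K$. By (W1) and the invariance principle, $(S_i/h)_{i\le k}$ converges to Brownian motion run for time $K$. Since $Ee^{2\theta S_k/h}\le e^{2\theta^2K}$, the expectations above pass to the limit. For large $d$, therefore,
$$E\exp\left[\theta S_k/h-\Lambda\,\mathbf 1\{\text{the block contains a burst}\}\right]\le e^{-\gamma K-2}.$$
Put $\delta=1/(2\Lambda)$. The blocks of the free walk are independent, so once $h\ge2\theta\gamma K$ Markov's inequality gives
$$P(\text{fast, and fewer than }\delta J\text{ blocks contain bursts})\le e^{-(\gamma K+1)J}.\tag{9}$$

#### 2. Fast chains do not wander far

Let $D_j$ be the largest spatial distance reached in block $j$ from the start of that block. Let $\mathbf w$ be the difference of two independent spatial steps, and put $\lambda=1/(Cd\sqrt k)$. For a suitable $C$, property (W2) gives $E\cosh\lambda|\mathbf w|\le(1-1/k)^{-1}$.

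Convexity of $\cosh\sqrt r$ implies
$$\cosh|\mathbf x+\mathbf y|+\cosh|\mathbf x-\mathbf y|\le2\cosh|\mathbf x|\cosh|\mathbf y|.$$
Apply this step by step to the symmetrized walk, and then use Jensen's inequality to remove the symmetrization. The result is $E\cosh\lambda|\mathbf X_k|\le(1-1/k)^{-k}\le4$. Doob's $L^2$ inequality, applied to $e^{\lambda|\mathbf X_i|/2}$, now gives $Ee^{\lambda D_j}\le32<e^4$. Hence
$$P\Big(\lambda\sum_jD_j>(\gamma K+5)J\Big)\le e^{-(\gamma K+1)J}.\tag{10}$$

#### 3. There are not enough bursts

On a fast chain $e^{-S_n}\le e^{\gamma KJ}$. By Eqs. (8)–(10), with probability at least $1-2e^{-J}$, every fast chain has bursts in at least $\delta J$ blocks and satisfies $\sum_jD_j\le CJd\sqrt k$.

From such a chain, with $J$ large, select $p=\lceil\delta J/3\rceil$ bursts in nonadjacent blocks other than the first. These bursts are disjoint sets of sprinkled events. Their initial events $y_1\prec\dots\prec y_p$, together with $y_0=0$, obey
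$$t(y_p)\le C_1p\,dk,\qquad\sum_i|\mathbf y_i-\mathbf y_{i-1}|\le3\sum_jD_j\le C_1p\,d\sqrt k,\tag{11}$$
where $C_1$ is independent of $d$ and $J$.

The indicator of the constraints on the $y_i$ in Eq. (11) is at most
$$\exp\left[p-\frac{t(y_p)}{C_1dk}+dp-\frac{\sum_i|\mathbf y_i-\mathbf y_{i-1}|}{C_1\sqrt k}\right].$$
Integrate over the increments, using $\int e^{-|\mathbf y|/r}d\sigma=r^{d-1}$. The admissible sequences then have $(\rho\nu)^p$-measure at most $[eC_1dk\,(C_1\sqrt k)^{d-1}]^p$.

By Eq. (8), the expected number of bursts from a given event is at most $ke^{-h}$. Mecke's formula therefore bounds the expected number of such families of disjoint bursts by
$$\left[eC_1dk^2\,(C_1\sqrt k)^{d-1}e^{-h}\right]^p.$$
Since $\log k\sim\log d$, the bracket equals $\exp[-(\eta/2+o(1))\,d\log d]$, which is less than 1 for large $d$. For such $d$ the probability of a fast chain tends to zero as $J\to\infty$. This proves Eq. (7).

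### C. The lower bound

Here I plant a chain of the desired speed and show that doing so changes the sprinkling very little. Averaging over the environment with the planted path held fixed follows Birkner's treatment of directed polymers [15]. Combining a weak probability bound with concentration is a device of Frieze [16].

Fix $0<\eta<1$, and now put
$$h=\tfrac12(1-\eta)\,d\log d,\quad\omega=\frac\pi h,\quad a=\frac d\omega\arctan\omega,\quad\beta=(1+\omega^2)^{d/2},\quad\rho=\beta e^{-a}.$$
For large $d$ we have $h\ge d$, $0\le d-a\le1/d$, $\beta^d\le2$ and $2h/a\le\log d$.

#### 1. A guided chain

Define the *lag* of a chain at step $i$ by $s_i=t(x_i)-ai$. Call the range $|s|<h/2$ the *window*. Let $\phi(s)=\cos\omega s$ in the window and $\phi=0$ outside it, and put
$$\chi(s)=\beta\,E\,\phi\big(s+t(X_1)-a\big).$$
For $s$ in the window,
$$\phi(s)\le\chi(s),\qquad\frac1{Ch}\le\chi(s)\le2.\tag{12}$$

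To prove the first inequality, write $s'=s+t(X_1)-a$. The identity $Ee^{i\omega t(X_1)}=(1-i\omega)^{-d}$ and the choice of $a$ give $\beta E\cos\omega s'=\cos\omega s$. It remains to see that values of $s'$ outside the window make a nonpositive contribution to this expectation.

- Below the window we have $s'>-3h/2$, so the cosine is nonpositive.
- Above the window the density of $s'$ is decreasing, because $a$ exceeds the mode $d-1$ of $t(X_1)$. The integral over $s'\ge h/2$ is thus an alternating sum of decreasing terms, the first of which is negative.

For the lower bound on $\chi$, the central limit theorem shows that $s'-s$ falls in each of $[1,\sqrt d]$ and $[-\sqrt d,-1]$ with probability bounded away from zero. One of these two events puts $s'$ in the window at distance at least 1 from its ends. There $\phi\ge\sin\omega\ge2/h$. The upper bound on $\chi$ follows from $\beta\le2$.

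The *guided chain* $\xi_0=0,\xi_1,\dots,\xi_n$ is the Markov chain which, from lag $s$, takes the step $x$ with $\rho\nu$-density
$$q=e^af(x)\,\frac{\phi(s')}{\chi(s)},\qquad s'=s+t(x)-a.$$
Its lag never leaves the window. By Eq. (12), the law of any $k\le d$ consecutive steps, given the past, has density at most $\beta^k/\min\chi\le Ch$ with respect to the free walk.

#### 2. Planting the chain

Let $Z(\Pi)$ be the sum, over all $n$-element chains of $\Pi$ from the origin, of the product of the weights $q$ along the chain. If $Z>0$, then $\ell(an+h/2)\ge n$.

Let $\bar Z(\xi)$ be the average of $Z(\Pi\cup\xi)$ over $\Pi$ alone. Apply Mecke's formula to $\mathbf 1\{Z>0\}=Z/Z$, and then use Jensen's inequality twice:
$$P(Z>0)=E\frac1{Z(\Pi\cup\xi)}\ge\exp\left[-E\log\bar Z(\xi)\right].\tag{13}$$

To estimate $\bar Z$, classify the chains of $\Pi\cup\xi$ by the events $\xi_{i_1},\dots,\xi_{i_r}$ that they share with $\xi$. The steps after the last shared event integrate to one. Up to that event, replace $q$ by
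$$\tilde q=e^af(x)\,\frac{\phi(s')}{\chi(s')}\le e^af(x),$$
with $\tilde q=0$ when $s'$ is outside the window. The ratios $q/\tilde q$ telescope, so this replacement costs a single factor of at most $Ch$.

Consider $j$ steps with total displacement $x$. Let $G_j(x)$ be the integral of the product of their weights $\tilde q$ over the $j-1$ intermediate events, maximized over the initial lag. With $G=\sum_jG_j$,
$$\bar Z\le Ch\sum_{0=i_0<i_1<\dots<i_r\le n}\ \prod_{l=1}^rG(\xi_{i_l}-\xi_{i_{l-1}}).\tag{14}$$

For $x=\xi_{i+k}-\xi_i$, define the weight of detours by
$$Q_{i,k}=e^{t(x)-ak}\sum_{j:\,(j,k)\ne(1,1)}G_j(x).$$
The excluded term satisfies $e^{t(x)-a}G_1(x)\le1$. Along any term of Eq. (14), the factors $e^{t(x)-ak}$ multiply to $e^{s_{i_r}}\ge e^{-h/2}$. Each product in Eq. (14) is therefore at most
$$e^{h/2}\prod_l\left(\mathbf 1\{i_l-i_{l-1}=1\}+Q_{i_{l-1},\,i_l-i_{l-1}}\right).$$

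Now fix $i_r$ and expand these products. Each monomial in the $Q$'s occurs at most once, since the steps that it does not cover must be unit steps. Summing over $i_r$ gives
$$\bar Z\le Ch\,(n+1)\,e^{h/2}\prod_{i,k}(1+Q_{i,k}).\tag{15}$$

#### 3. Detours are negligible

I claim that, for large $d$ and uniformly in $i$ and $n$,
$$\sum_kE\log(1+Q_{i,k})\le d^{-6}.\tag{16}$$
Both chains stay in the window, so $|t(x)-ak|<h$, and $G_j(x)=0$ unless $|t(x)-aj|<h$. Only terms with $|j-k|\le\log d$ can contribute. Split the sum over $k$ at $k_0=d^{1-\eta/2}$.

*Long detours, $k\ge k_0$.* Converting $\tilde q$ back to $q$ bounds $G_j$ by $Ch/\rho$ times the $\nu$-density of a $j$-step displacement of the guided chain. The total duration has density at most $Ch$, as one sees by conditioning on all steps but the last.

Given the individual durations $t_1,\dots,t_j$, the spatial steps are independent and uniform as in (W1). Equation (6), together with $\sum_lt_l^2\ge t(x)^2/j$, then gives
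$$G_j(x)\le Ch^2e^d\,(d-1)!\,\left(\frac{ej}{t(x)^2}\right)^{(d-1)/2}.$$
Here $j\le2k$ and $t(x)\ge dk/2$, so $Q_{i,k}\le C^de^hk^{-(d-1)/2}$. It follows that
$$\sum_{k\ge k_0}Q_{i,k}\le C^de^hk_0^{-(d-3)/2}=\exp\left[-\tfrac\eta4\,d\log d+O(d)\right].$$

*Short detours, $k<k_0$.* From $\tilde q\le e^af$ we get $G_j\le\beta^{j-1}e^af^{*j}$. Thus $Q_{i,k}\le e^yF_k(x)$, where
$$y=t(x)-ak,\qquad F_k=2e^d\sum_{j\le d,\ (j,k)\ne(1,1)}f^{*j}.$$
Consequently
$$\log(1+Q_{i,k})\le(y-d/40)_++e^{d/40}F_k(x).$$

At the cost of a factor $Ch$, the right side may be averaged over the free walk, with $x=X_k$. Since $e\sqrt{27}/16<0.89$, property (W3) bounds the mean of the second term by $18d^2(0.92)^d$.

For the first term, use $y\le t(X_k)-dk+1$, the bound $u_+\le e^{\lambda u}/\lambda$, and
$$Ee^{\lambda(t(X_k)-dk)}\le e^{dk\lambda^2}\qquad(0<\lambda\le\tfrac12).$$
With $\lambda=1/(80k)$, the mean is at most $Ck\,e^{-d/(6400k)}\le Cd\exp(-d^{\eta/2}/6400)$.

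There are fewer than $d$ short values of $k$, and all of these bounds decay faster than any power of $d$. This proves Eq. (16).

#### 4. Completing the proof

Equations (13), (15) and (16) show that, as $n\to\infty$ with $d$ fixed and large,
$$P\big(\ell(an+h/2)\ge n\big)\ge\exp\left[-nd^{-6}-o(n)\right].$$
Compare this with Eq. (5) at $\theta=d^{-3}$, and use Eq. (4). We obtain
$$aV_\rho\ge\frac{\theta-d^{-6}}{e^\theta-1}=1-O(d^{-3}).$$
On the other hand, the definition of $V_\rho$ gives
$$aV_\rho=\frac{m_d}{U_d}\,\frac ad\,e^{1-a/d}\sqrt{1+\omega^2}\le\frac{m_d}{U_d}\sqrt{1+\omega^2}.$$
Therefore
$$\frac{m_d}{U_d}\ge1-\frac{\pi^2}{2h^2}-O(d^{-3}).\tag{17}$$
Letting $\eta\to0$ and $\gamma\to\pi^2/2$ in Eqs. (7) and (17) proves Theorem 1 for $m_d$. The cube is treated in section VI.C.

## V. A lower bound in every dimension

The greedy chain uses only the first event to reach each level. By the time that event appears, however, the level below has spread over a sizable region, and that region goes on producing competitors. This section estimates how much they help.

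Take $\rho=d!$ and measure all sets by the sprinkling intensity. A cone of height $s$ then has measure $s^d$, and a spatial ball of radius $r$ has measure $d\,r^{d-1}$. Equation (4) becomes $V_\rho=2^{1/d-1}m_d$.

### A. The previous level is wide

Let $T_k$ be the first time at which $\ell$ reaches $k$, with $T_0=0$. Let $\mathcal C_k$ be the union of the open future cones of the last events of all $k$-element chains from the origin; $\mathcal C_0$ is the cone of the origin. Then $T_{k+1}$ is the time of the first sprinkled event in $\mathcal C_k$.

The section $A_k(t)$ of $\mathcal C_k$ at time $t$ is determined by earlier events. By the time change theorem for Poisson processes,
$$E_k=\int_{T_k}^{T_{k+1}}|A_k(t)|\,dt$$
is a unit exponential variable.

Define $r_k(t)$ by $|A_k(t)|=d\,r_k(t)^{d-1}$, and let $\mathbb B$ be the open unit ball. Since $A_k(t+u)\supset A_k(t)+u\mathbb B$, the Brunn–Minkowski inequality gives $r_k(t+u)\ge r_k(t)+u$ for $t>T_k$. Integrating backward from $T_{k+1}$ yields
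$$r_k(T_{k+1})^d\ge E_k.\tag{18}$$

### B. A wide level shortens the wait

Fix $k\ge1$, condition on the sprinkling up to time $T_k$, and reset that time to zero. Let $y$ be the event at that time. Put $A=A_{k-1}(T_k)$ and $R=r_{k-1}(T_k)$, and let $\Omega\subset\mathcal C_{k-1}$ be the future of $A$.

Let $H$ be the union of the future cones of $y$ and of all events of $\Pi\cap\Omega$. Then $H\subset\mathcal C_k$. Write the measure of $H$ up to time $s$ as $s^d+W(s)$, where $s^d$ accounts for the cone of $y$. I claim that
$$P(T_{k+1}-T_k>s)\le e^{-s^d}g(s),\qquad g(s)=Ee^{-W(s)}.\tag{19}$$

To see this, build the sprinkling forward in time from two independent copies, using the first outside $H$ and the second inside $H$. Each section of $H$ is fixed by earlier events, so the result is again a sprinkling. Events inside $H$ do not enlarge it, so $H$ depends on the first copy alone. A wait longer than $s$ requires the second copy to miss $H$ up to time $s$, which gives Eq. (19).

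Next, $-g'(s)=E[W'(s)e^{-W(s)}]$ for almost every $s$. Here $W'(s)$ is the measure of the set of points $p$ at time $s$ that lie outside the cone of $y$ and have an event of $\Pi\cap\Omega$ in their past. Label each such $p$ by the latest such event $x$, at time $s-v$, and apply Mecke's formula to $x$. As in Boppana and Spencer's proof of Janson's inequality [17], three observations control the dependence:

1. Inserting $x$ increases $W(s)$ by at most $v^d$.
2. The part of the past of $p$ later than $x$ is empty with probability $e^{-v^d}$.
3. Conditioning on this emptiness only removes events, so it can only decrease $W(s)$.

Each pair $(x,p)$ therefore contributes at least $e^{-2v^d}g(s)$.

For given $v$, the Brunn–Minkowski inequality shows that the possible positions of $x$ have measure at least $d(R+s-v)^{d-1}$. Each one allows a ball of points $p$ of measure $d\,v^{d-1}$. The pairs with $p$ in the cone of $y$ have measure at most $d\,s^{d-1}\cdot d\,v^{d-1}$. Keeping only $v\le R$, we find
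$$-\frac{g'(s)}{g(s)}\ge\int_0^{\min(R,s)}d^2v^{d-1}e^{-2v^d}\left[(R+s-v)^{d-1}-s^{d-1}\right]dv=\frac{\partial z_d}{\partial s}.$$
Thus $g(s)\le e^{-z_d(R,s)}$.

Since $z_d$ increases with $R$, Eqs. (18) and (19) give $E(T_{k+1}-T_k)\le I_d$. By Eq. (4), $T_k/k\to1/V_\rho$ in probability. Fatou's lemma then gives $1/V_\rho\le I_d$, which is the first assertion of Theorem 2.

## VI. Illustrative examples

### A. Four dimensions

I now bound $I_4$. The bound reduces to values of elementary functions at a few points.

Let $\lambda=\max(R,s)$ and $\mu=\min(R,s)=x\lambda$. For $d=4$ the bracket in Eq. (2) is
$$P=(\mu-v)(\lambda-v)\left[3(\lambda+\mu)^2+(\lambda-v)^2+(\mu-v)^2\right].$$
Direct integration gives
$$\int_0^\mu4v^3P\,dv=\lambda^8x^5\kappa(x),\qquad\kappa(x)=\frac{28+14x+4x^2-17x^3}{35}.$$

The ratio $P/(\mu-v)$ decreases with $v$. Hence the mean of $v^4$ under the weight $v^3P$ is at most its mean under the weight $v^3(\mu-v)$, which is $5\mu^4/18$. By Jensen's inequality,
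$$z_4\ge\zeta:=\lambda^8x^5\kappa(x)\,e^{-5\mu^4/9}.$$

Let $\langle\cdot\rangle$ denote the average under the probability density $4R^3e^{-R^4-s^4}/\Gamma(5/4)$, and let $\psi(u)=(1-e^{-u})/u$. The function $\psi$ is convex and decreasing. Jensen's inequality, applied with the weight $\zeta$, gives
$$1-\frac{I_4}{\Gamma(5/4)}\ge\langle\zeta\,\psi(\zeta)\rangle\ge\langle\zeta\rangle\,\psi\!\left(\frac{\langle\zeta^2\rangle}{\langle\zeta\rangle}\right).\tag{20}$$

Adding the regions $R>s$ and $R<s$ and integrating over $\lambda$, we get
$$\langle\zeta\rangle=\frac{45}{16}\int_0^1g_1\,dx,\qquad\langle\zeta^2\rangle=\frac{9945}{256}\int_0^1g_2\,dx,$$
where
$$g_1=\frac{x^5\kappa(x)(1+x^3)}{(1+14x^4/9)^{13/4}},\qquad g_2=\frac{x^{10}\kappa(x)^2(1+x^3)}{(1+19x^4/9)^{21/4}}.$$

Both functions are log-concave on $(0,1]$. Indeed, $\log(1+cx^4)$ is convex there for $0\le c\le3$, and the remaining factors satisfy
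$$(\log x^5)''=-\frac5{x^2},\qquad(\log\kappa)''\le\frac27,\qquad\big(\log(1+x^3)\big)''\le\frac3{2x^2}.$$

The average of $g_1$ over an interval is therefore at least the geometric mean of its two end values. The values needed are:

| $x$ | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|
| $10^3g_1>$ | 2.19 | 9.08 | 25.1 | 50.8 | 77.9 | 94.2 | 93.2 | 78.5 |

The seven geometric means of neighboring entries sum to more than 383. Thus $\int g_1>0.0383$ and $\langle\zeta\rangle>0.1077$.

Log-concavity also puts $\log g_2$ below each of its tangent lines. I use three tangents, with slopes stated to within $0.01$:

| Interval | Tangent point | $10^3g_2<$ | $(\log g_2)'$ | $10^3\int g_2<$ |
|---|---|---|---|---|
| $[0,0.6]$ | 0.5 | 0.538 | 16.08 | 0.168 |
| $[0.6,0.8]$ | 0.7 | 4.15 | 4.97 | 0.865 |
| $[0.8,1]$ | 0.9 | 5.08 | $-2.31$ | 1.026 |

Thus $\int g_2<0.00206$ and $\langle\zeta^2\rangle<0.0801$.

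The right side of Eq. (20) now exceeds $0.1077\,\psi(0.7438)>0.0759$. Since $\Gamma(5/4)<0.90641$,
$$I_4<0.8377,\qquad m_4\ge2^{3/4}/I_4>2.007.\tag{21}$$

In physical terms, an interval of proper time $\tau$ has volume $\pi\tau^4/24$. At one event per unit volume, the limiting number of links per unit proper time therefore lies between $1.207$ and $1.522$.

### B. More than four dimensions

No further arithmetic is needed for $d>4$. In the variables $a=R^d$, $b=s^d$ and $c=v^d$,
$$z_d=\int_0^{\min(a,b)}e^{-2c}\,(w_d-a-b+c)\,dc,\qquad w_d=\left(a^{1/d}+b^{1/d}-c^{1/d}\right)^d.$$
The pairs $(w_d^{1/d},c^{1/d})$ and $(a^{1/d},b^{1/d})$ have the same sum, and the first is more spread out. For $d\ge4$, convexity of $u^{d/4}$ gives
$$w_d^{1/4}+c^{1/4}\ge a^{1/4}+b^{1/4}.$$
Hence $w_d\ge w_4$, and so $z_d\ge z_4$ at fixed $a$ and $b$.

Let $\Theta_d$ be a random variable with $P(\Theta_d>b)=\int_0^\infty e^{-a-b-z_d}\,da$. Then $I_d=E\Theta_d^{1/d}$, and $\Theta_d$ is stochastically smaller than $\Theta_4$. By Jensen's inequality,
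$$I_d\le E\Theta_4^{1/d}\le I_4^{4/d}.$$
Equation (21) gives $2I_4^4<0.985$, so
$$m_d\ge2\,(2I_4^4)^{-1/d}>2\,(1.015)^{1/d}.$$
This completes the proof of Theorem 2.

### C. The coordinatewise order

For the cube, the future cone is the positive orthant. Let $\nu$ be Lebesgue measure and let $t(x)$ be the sum of the coordinates. Let $\mathbf x$ be the component of $x$ orthogonal to the diagonal. A cone of height $T$ again has measure $T^d/d!$.

A box whose sides sum to $T$ has volume at most $(T/d)^d$. The covering argument of section III.A therefore gives Eq. (4), with $c_d/e$ in place of $m_d/U_d$.

Rescale the Euclidean norm of $\mathbf x$ so that balls have $\sigma$-measure $r^{d-1}/(d-1)!$. By Stirling's formula the scale factor is $O(\sqrt d)$. A step of the free walk has independent unit exponential coordinates, and the three properties are checked as follows.

- (W1) holds, with a simplex as the spatial set.
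- (W2) holds because the mean vanishes by symmetry, and before rescaling Jensen's inequality gives $E|\mathbf X_1|^m\le d^{m/2}m!$.
- (W3) holds because $\int(f*f)^2d\nu=4^{-d}$.

Section IV uses no other geometric facts, so it proves Theorem 1 for $c_d$ as well.

Section V also applies, with the simplex in place of $\mathbb B$. It gives
$$c_d\ge\frac{d}{(d!)^{1/d}\,I_d}.$$
This strictly improves the lower bound of Ref. [7], which has $\Gamma(1+1/d)$ in place of $I_d$.

## VII. Concluding remarks

The constant relating longest chains to proper time does depend on dimension. It equals 2 for $d=2$ and exceeds 2 for every $d\ge4$. By Theorem 1 and Stirling's formula, it returns to 2 according to
$$\log\frac{m_d}2=\frac{\log(\pi d/2)}{2d}+\frac1{12d^2}-\frac{2\pi^2+o(1)}{d^2\log^2d}.$$

Several questions remain open. The exact value of $m_d$ is not found here for any fixed $d\ge3$. Theorem 1 is asymptotic, so the upper bound on $m_4$ is still that of Eq. (1). For $d=3$, Theorem 2 raises the lower bound, but I have not proved that $m_3>2$. Section V draws on only one earlier level of the causal set, and keeping track of more levels is a natural way to strengthen it.
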